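\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[De Finetti theorems for the Raum--Weber series]{De Finetti theorems for
  the Raum--Weber series of easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The hyperoctahedral easy quantum groups which are not group-theoretical form a
  series $H_n^{\diamond k}$, with $1\leq k\leq\infty$, whose first term is
  $H_n^+$. We prove a de Finetti theorem for each of them. A sequence of
  noncommutative random variables is invariant exactly when it is exchangeable
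  along the Cayley tree of $\Z_2^{*\infty}$, and parts of this tree lying at
  distance at least $k$ are conditionally free. Under short range commutation
  relations, the tracial invariant sequences are those coming from reversible
  Markov chains. We also treat $B_n^{\#*}$. Together with earlier results, this
  gives a de Finetti theorem for every orthogonal easy quantum group.
\end{abstract}

\maketitle

\section*{Introduction}

De Finetti's theorem turns a symmetry into an independence: an infinite sequence
of random variables whose law is invariant under permutations is conditionally
independent and identically distributed. K\"ostler and Speicher discovered in
\cite{ksp} that quantum permutations lead in the same way to freeness with
amalgamation. The easy quantum groups of Banica and Speicher \cite{bsp} contain
both examples, and Banica, Curran and Speicher raised in \cite{bc1}, \cite{bc2}
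the problem of finding de Finetti theorems throughout this class, in particular
for its hyperoctahedral members, which were not all known at the time. The
orthogonal easy quantum groups have since been classified \cite{web},
\cite{rw1}, \cite{rw2}, and the problem stands as follows:
\begin{enumerate}
\item Ten cases were solved in \cite{bc2}: the groups $S_n$, $H_n$, $B_n$,
  $O_n$, their free versions, and the half-liberations $H_n^*$, $O_n^*$. For the
  other classical and free cases, see \cite{liu}, \cite{wan}. The variables are
  assumed to commute in the classical cases, and to half-commute in the
  half-liberated ones.
\item The group-theoretical hyperoctahedral quantum groups, which are semidirect
  products of a group dual with $S_n$, were treated by Raum and Weber in
  Section~5.4 of \cite{rw1}, again under assumptions of commutation type.
\item There remain the series $H_n^{\diamond k}$ with $2\leq k\leq\infty$, found
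  by Raum and Weber in \cite{rw2}, and the quantum group $B_n^{\#*}$ of
  \cite{web}. To our knowledge, no de Finetti theorem is available for any of
  these.
\end{enumerate}

\vspace{3ex}

In this paper we solve the cases in (3). Most of the work concerns the series
$$H_n^{\diamond\infty}\subset\ldots\subset H_n^{\diamond 2}\subset
H_n^{\diamond 1}=H_n^+$$
The new feature is that we condition on many tail algebras instead of one. We
read the monomials in the variables as walks on the Cayley tree $T$ of
$\Z_2^{*\infty}$, and we attach a tail algebra $N_S$ to each finite rooted
subtree $S$. The usual tail algebra is the one attached to the root.

Our first main result, Theorem~\ref{free}, is that a sequence is
$H^{\diamond k}$-invariant if and only if its moments are supported by the
closed walks and invariant under the automorphisms of the rooted tree, and
$N_S$, $N_{S'}$ are free over $N_{S\cap S'}$ as soon as $S-S'$ and $S'-S$ are at
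distance at least $k$. Although the partitions involved have crossings, this
statement needs no relation between the variables, and no traciality. It is
proved in Section~4, after preparations in Sections~1~--~3.

In Sections~5 and 6 we add commutation relations at distance smaller than $k$.
Our second main result, Theorem~\ref{markov}, lists all the tracial invariant
laws satisfying them: they are given by an explicit formula, in terms of a
reversible Markov chain with labelled transitions. The chains which do not move
give the mixtures of ``$k$-independent'' sequences, discussed in Section~7.

Finally, Section~8 deals with $B_n^{\#*}$. The answer there is a mixture of
complex Gaussian sequences, and is obtained from the relation between
half-liberation and unitary groups found by Banica and Vergnioux \cite{bve}.

\section{Invariant sequences}

We write $\sigma\leq\pi$ when a partition $\sigma$ of $\{1,\ldots,l\}$ refines a
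partition $\pi$, and $|\pi|$ for the number of blocks. Given a word
$w=i_1\ldots i_l$ with letters in $\N$, we denote by $\ker w$ the partition of
the positions according to their letters. Partitions are often specified by
words, so that $aaaa$ is the four-block and $ab$ is the double singleton. Two
blocks cross when their points contain the pattern $abab$.

After rotating all the points to one row, a category of partitions in the sense
of \cite{bsp} is a set $D$ of partitions which contains $aa$, and is stable
under concatenation, cyclic rotation, reflection and capping. Capping means
merging the blocks of two consecutive points, then erasing these two points.

Such a category produces easy quantum groups $G_n\subset O_n^+$, with
self-adjoint coordinates $u_{ij}$. The vectors fixed by $u^{\otimes l}$, viewed
as functions on $\{1,\ldots,n\}^l$, are spanned by the $\delta_\pi$ with
$\pi\in D$, where $\delta_\pi(w)=1$ if $\pi\leq\ker w$, and $\delta_\pi(w)=0$
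otherwise. The Haar state $h$ is a trace, and the numbers
$h(u_{j_1i_1}\ldots u_{j_li_l})$ are the entries of the orthogonal projection
onto the fixed vectors. See \cite{wor}, \cite{bsp}.

Let now $M$ be a von Neumann algebra with a faithful normal state $\varphi$,
generated by self-adjoint elements $x_1,x_2,\ldots$ and by a von Neumann
subalgebra $B_0$ of ``constants''. The case of interest is $B_0=\C$, but one
proof will need the general case. A monomial of type $w=i_1\ldots i_l$ is an
element
$$x_w^b=b_0x_{i_1}b_1\ldots x_{i_l}b_l$$
Its coefficients $b=(b_0,\ldots,b_l)$ are in $B_0$, unless another algebra is
specified. We often drop $b$ from the notation.

\begin{definition}\label{inv}
  The sequence $x$ is called $D$-invariant over $B_0$ if
  $$\sum_{j_1,\ldots,j_l\leq n}\varphi(x^b_{j_1\ldots j_l})\,
  u_{j_1i_1}\ldots u_{j_li_l}=\varphi(x^b_{i_1\ldots i_l})\,1$$
  holds in $C(G_n)$, for all $n$, $l$, $b$ and $i_1,\ldots,i_l\leq n$.
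\end{definition}

For $B_0=\C$ this is the $G$-invariance of \cite{ksp}, \cite{bc2}. The following
reformulation is standard, and the numbers appearing in it are cumulants in the
sense of Lehner \cite{leh}.

\begin{proposition}\label{cum}
  The sequence $x$ is $D$-invariant if and only if there are numbers
  $\kappa_\pi(b)$ such that, for all $w$ and $b$:
  $$\varphi(x_w^b)=\sum_{\pi\in D,\ \pi\leq\ker w}\kappa_\pi(b)$$
  These numbers, hence all the moments, are then determined by the moments with
  $\ker w\in D$.
\end{proposition}

\begin{proof}
  Since $u^{\otimes l}$ is unitary and the $\delta_\pi$ are real, the condition
  at level $n$ says that $w\mapsto\varphi(x_w^b)$, restricted to
  $\{1,\ldots,n\}^l$, is a combination of the $\delta_\pi$. Choose for each
  $\pi\in D$ of length $l$ a word with kernel $\pi$ and letters at most $l$.
  Evaluation at these words gives a unitriangular system for the coefficients.
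  So the coefficients are unique for $n\geq l$, and independent of $n$.
\end{proof}

In particular an invariant sequence is exchangeable, meaning that
$\varphi(x_w^b)$ depends only on $b$ and $\ker w$. In the other direction,
invariant sequences can be made out of exchangeable ones by a construction of
urn type, in the spirit of \cite{cur}.

\begin{proposition}\label{urn}
  Assume that $aaaa\in D$, and let $X$ be exchangeable over $B_0$, in a tracial
  von Neumann algebra. Then there is a sequence $x$ in a tracial von Neumann
  algebra containing $B_0$, which is $D$-invariant over $B_0$, and has the same
  moments as $X$ for all words with $\ker w\in D$.
\end{proposition}

\begin{proof}
  The $X_j$ have a common norm $r$. For $i\leq n$ we set, in the tensor product
  with $L^\infty(G_n)$:
  $$X_i^{(n)}=\sum_{j\leq n}X_j\otimes u_{ji}$$
  From $aaaa\in D$ we get $u_{ji}u_{j'i}=0$ for $j\neq j'$. Hence the square of
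  $X_i^{(n)}$ is $\sum X_j^2\otimes u_{ji}^2$, and $\|X_i^{(n)}\|\leq r$.

  For fixed $b$, the moment function of $X^{(n)}$ is the orthogonal projection
  of that of $X$ onto the span of the $\delta_\pi$, $\pi\in D$. Thus both
  functions depend only on $\ker w$, and for $\pi\in D$ they have the same sum
  over the $n^{|\pi|}$ words with $\ker w\geq\pi$. They are bounded uniformly in
  $n$, and all but $O(n^{|\pi|-1})$ of these words have kernel $\pi$. So their
  values on the words of kernel $\pi$ differ by $O(1/n)$. It remains to take for
  $x_i$ the class of $(X_i^{(n)})_{n\geq i}$ in a tracial ultraproduct.
\end{proof}

\section{Walks on the tree}

The quantum group $H_n^{\diamond k}$ comes from the category
$\langle\pi_l,\,l\leq k\rangle$ generated by the partitions
$$\pi_l=a_1\ldots a_la_l\ldots a_1a_1\ldots a_la_l\ldots a_1$$
with $l\in\N$, $l\leq k$. By the main theorem of \cite{rw2}, every category
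which contains $aaaa$, but neither $ab$ nor $aabaab$, is of this form, for some
$1\leq k\leq\infty$. In this section we restate the combinatorics of \cite{rw2}
in geometric terms.

Let $\Gamma=\Z_2^{*\infty}$, with generators $g_1,g_2,\ldots$, and let $T$ be
its Cayley tree. The root $o$ is the unit of $\Gamma$, and the edge $\{v,vg_i\}$
has label $i$. The distance between two edges is the one between their
midpoints, so that adjacent edges are at distance $1$. We denote by $K$ the
group of all automorphisms of the graph $T$ which fix $o$. These need not
preserve the labels.

A word $w=i_1\ldots i_l$ describes a walk on $T$. Unless otherwise stated the
walk starts at $o$, and in this way $K$ acts on the words. The left translations
by $\Gamma$ allow us to draw the same walk from any other vertex. We say that
$w$ is closed if $g_{i_1}\ldots g_{i_l}=1$. In this case we denote by $\eps(w)$
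the partition of the $l$ steps according to the edges which they use. Observe
that $\eps(w)\leq\ker w$.

\begin{lemma}\label{fold}
  Let $w$, $w'$ be words of the same length, with $w$ closed.
  \begin{enumerate}
  \item We have $\eps(w)\leq\ker w'$ iff $w'$ is closed and
    $\eps(w)\leq\eps(w')$.
  \item In this case, the distance between the edges used at two given times is
    not larger for $w'$ than for $w$.
  \item We have $w'\in Kw$ iff $w'$ is closed and $\eps(w')=\eps(w)$. There is
    such a word $w'$ with $\ker w'=\eps(w)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $\eps(w)\leq\ker w'$, the letters of $w'$ give new labels to the edges of
  the finite tree traced by $w$. Proceeding from the root, we obtain a graph
  morphism from this tree to $T$ which carries the walk $w$ to the walk $w'$.
  This proves (2) and one implication in (1), the other one being clear.

  If $\eps(w)=\eps(w')$ we have such morphisms in both directions, and they are
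  inverse to each other. Since all the degrees in $T$ are countably infinite, an
  isomorphism between finite rooted subtrees extends to an element of $K$. The
  converse is clear. For the last assertion, give distinct labels to the edges
  traced by $w$.
\end{proof}

By (3), the distance between two blocks of $\eps(w)$, defined as the distance
between the corresponding edges, depends only on the partition.

\begin{definition}
  $D_\infty$ is the set of partitions $\eps(w)$, with $w$ closed. For
  $k\in\N$, the subset $D_k\subset D_\infty$ consists of the partitions in which
  any two crossing blocks are at distance smaller than $k$.
\end{definition}

The elements of $D_\infty$ occur in the theory of sparse random matrices, where
they are also called special symmetric partitions. See \cite{bgo}, \cite{bss},
\cite{per}.

\begin{proposition}
  For $1\leq k\leq\infty$, the category of $H_n^{\diamond k}$ is $D_k$.
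\end{proposition}

\begin{proof}
  Stability under rotation and reflection is clear, and for concatenation we use
  words on disjoint alphabets. Consider a capping of $\pi=\eps(w)=\ker w\in
  D_k$, at two consecutive steps which use edges $e$, $f$. If $e=f$ we simply
  erase a backtrack. If not, we first give to $f$ the label of $e$. The morphism
  of Lemma~\ref{fold} identifies these two adjacent edges and no others, and we
  can then erase the backtrack. Distances have not increased. Moreover a block
  $V$ which crosses neither $e$ nor $f$ does not cross their union: each of $e$,
  $f$ lies in a single cyclic gap of $V$, and this gap is the same, because they
  have consecutive points. So $D_k$ is a category.

  Between two consecutive uses of an edge a walk on a tree is closed, and uses
  every edge an even number of times. Thus $aabaab\notin D_k$, and of course
  $ab\notin D_k$, $aaaa\in D_k$. It follows that
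  $D_k=\langle\pi_l,\,l\leq m\rangle$ for some $m$. Now $\pi_l$ comes from two
  round trips along a path of length $l$, so $\pi_l\in D_k$ iff $l\leq k$. This
  gives $m\leq k$. It gives as well $D_k\subset D_m$, hence $k\leq m$.
\end{proof}

We can already understand the invariance at $k=\infty$.

\begin{proposition}\label{treeex}
  The following are equivalent:
  \begin{enumerate}
  \item $x$ is $D_\infty$-invariant.
  \item $\varphi(x_w^b)=0$ if $w$ is not closed, and
    $\varphi(x^b_{\gamma w})=\varphi(x^b_w)$ for all $\gamma\in K$.
  \end{enumerate}
  In this case we have, for $w$ closed:
  $$\varphi(x_w^b)=\sum_{\sigma\in D_\infty,\ \sigma\leq\eps(w)}\kappa_\sigma(b)$$
  Moreover, $x$ is $D_k$-invariant iff $\kappa_\sigma=0$ for all
  $\sigma\in D_\infty-D_k$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{fold} (1), the function $\delta_\sigma$ with $\sigma\in
  D_\infty$ is the indicator function of the closed words with
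  $\eps(w)\geq\sigma$. By triangularity, these functions span all the functions
  supported by closed words of the given length and depending only on $\eps(w)$.
  We conclude by Lemma~\ref{fold} (3) and Proposition~\ref{cum}.
\end{proof}

A sequence satisfying these conditions will be called tree-exchangeable.

\section{Tail algebras}

Throughout this section $x$ is tree-exchangeable. The closed monomials, meaning
those of closed type, span a $*$-algebra, and we denote by $N$ its weak closure.
The maps $x^b_w\mapsto x^b_{\gamma w}$ with $\gamma\in K$ respect products,
adjoints, and the faithful state $\varphi$. So they define an action of $K$ on
$N$.

From now on a ``subtree'' is a finite subtree of $T$ containing the root,
identified with its set of edges. We write $o$ for the subtree with no edges.

\begin{definition}
  Associated to a subtree $S$ are the following objects.
  \begin{enumerate}
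  \item The pointwise stabilizer $K_S\subset K$ of $S$.
  \item The tail algebra $N_S\subset N$, formed by the elements fixed by $K_S$.
  \item The normal $\varphi$-preserving conditional expectation $E_S:N\to N_S$.
  \end{enumerate}
  We set $B=N_o$.
\end{definition}

The expectation exists by Takesaki's theorem \cite{tak}, because $K$ commutes
with the modular group of $\varphi|_N$. It satisfies $E_S\gamma=E_S$ for
$\gamma\in K_S$. The use of fixed point algebras and commuting squares follows
K\"ostler's treatment of exchangeability \cite{kos}. Classical arrays with the
symmetry of a rooted tree of infinite degree were studied by Austin and
Panchenko \cite{apa}.

We call a sequence $\gamma_n\in K_S$ escaping if, for each edge $e\notin S$, the
edges $\gamma_ne$ eventually leave any finite set. Such sequences exist: at each
vertex of $S$, move the branches leaving $S$ by the powers of a permutation
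having no finite orbit.

\begin{lemma}\label{escape}
  For $w$ closed and $\gamma_n\in K_S$ escaping, $x_{\gamma_nw}$ converges
  $\sigma$-weakly to $E_S(x_w)$.
\end{lemma}

\begin{proof}
  Let $w'$ be closed. For large $n$ the walks $w'$ and $\gamma_nw$ have no
  common edge outside $S$. So the partition $\eps(w'\cdot\gamma_nw)$, hence the
  number $\varphi(x_{w'}x_{\gamma_nw})$, depends neither on $n$ nor on the
  escaping sequence. As $x_{\gamma_nw}$ is bounded, it has a $\sigma$-weak limit
  $y$, independent of the sequence. Using $(\gamma\gamma_n)$ with
  $\gamma\in K_S$, we see that $y\in N_S$. Thus $y=E_S(y)=E_S(x_w)$.
\end{proof}

This leads to a rule for computing moments. Consider a closed word
\begin{equation}\label{dec}
  w=w_0w_1\ldots w_mw_{m+1}
\end{equation}
whose factors $w_1,\ldots,w_m$ are closed. We draw it so that these factors
start and end at the root. Choose monomials $x_{w_t}$, and let $b$ be the
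coefficients of their product.

\begin{lemma}\label{cut}
  Let $R_1,\ldots,R_m$ be subtrees, and set $R_0=R_{m+1}=T$. Then
  $$\varphi\big(x_{w_0}E_{R_1}(x_{w_1})\ldots E_{R_m}(x_{w_m})x_{w_{m+1}}\big)
  =\sum_{\sigma\in D_\infty,\ \sigma\leq\rho}\kappa_\sigma(b)$$
  where two steps are in the same block of $\rho$ iff they use the same edge
  $e$, and lie either in the same factor, or in factors $t\neq t'$ with
  $e\in R_t\cap R_{t'}$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{escape} the left term is an iterated limit of moments, in which
  $w_t$ is moved by the $n_t$-th term of an escaping sequence in $K_{R_t}$. For
  $1\ll n_1\ll\ldots\ll n_m$, the edges of $w_t$ outside $R_t$ are sent to edges
  used by no other factor. The edge partition of the resulting word is $\rho$,
  and Proposition~\ref{treeex} applies.
\end{proof}

\begin{proposition}\label{tail}
  The tail algebras have the following properties.
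  \begin{enumerate}
  \item $E_SE_{S'}=E_{S\cap S'}$.
  \item The closed monomials with coefficients in $B$ belong to $N$, and satisfy
    $\gamma(x_w^b)=x^b_{\gamma w}$. If $w$ stays in $S$, they belong to $N_S$.
  \item Let $a$ be a walk in $S$ from $o$ to $v$, and $c$ a walk in $S$ from $v$
    to $o$. For monomials $x_a$, $x_c$ with coefficients in $B$, and $Y\in N$,
    we have
    $$E_S(x_aYx_c)=x_aE_{v^{-1}S}(Y)x_c$$
  \item If $B_0=\C$, then $B$ is the usual tail algebra
    $\bigcap_nW^*(x_n,x_{n+1},\ldots)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) By Lemma~\ref{cut}, the number $\varphi(E_S(x_w)E_{S'}(x_{w'}))$ does not
  change when $S$ and $S'$ are both replaced by $S\cap S'$.

  (2) For $\gamma\in K$ and $v\in\Gamma$ define $\gamma_v\in K$ by
  $\gamma_v(p)=\gamma(v)^{-1}\gamma(vp)$. Let $w=i_1\ldots i_l$ be closed, with
  successive vertices $v_0,\ldots,v_l$, and write $\gamma w=j_1\ldots j_l$. For
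  closed monomials $Y_t$ we have, by definition of the action:
  $$\gamma(Y_0x_{i_1}Y_1\ldots x_{i_l}Y_l)
  =\gamma_{v_0}(Y_0)x_{j_1}\gamma_{v_1}(Y_1)\ldots x_{j_l}\gamma_{v_l}(Y_l)$$
  By separate continuity, for all $Y_t\in N$ the product belongs to $N$ and this
  formula holds. We obtain (2) by taking $Y_t\in B$.

  (3) The map $\gamma\mapsto\gamma_v$ is an isomorphism from $K_S$ to
  $K_{v^{-1}S}$, and by the above formula the normal map $\Phi(Y)=x_aYx_c$
  satisfies $\gamma\Phi=\Phi\gamma_v$. So $\Phi$ sends $N_{v^{-1}S}$ into $N_S$,
  and $E_S\Phi$ is invariant under $K_{v^{-1}S}$. Lemma~\ref{escape} then gives
  $E_S\Phi=E_S\Phi E_{v^{-1}S}=\Phi E_{v^{-1}S}$.

  (4) The finitary permutations of the letters act on $M$, and fix the usual
  tail algebra. They also define elements of $K$. Choose such permutations
  $\gamma_n$, sending $1,\ldots,n$ beyond $n$. They form an escaping sequence,
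  so Lemma~\ref{escape} shows that $B$ is contained in the usual tail algebra.
  If $w$ is not closed then $x_{\gamma_nw}\to0$ $\sigma$-weakly, because for any
  $w'$ the word $w'\cdot\gamma_nw$ is eventually not closed. Hence $\gamma_n(z)$
  has a $\sigma$-weak limit in $B$ for any polynomial $z$, and by Kaplansky's
  density theorem for any $z\in M$. This gives the other inclusion.
\end{proof}

\section{Freeness at a distance}

Let $S$, $S'$ be subtrees, with intersection $C$, and call centered the elements
of the kernel of $E_C$. Recall that $N_S$, $N_{S'}$ are free over $N_C$ if every
product of centered elements, taken alternately from these two algebras, is
centered. Since an element of $N_C$ can be absorbed in the first factor, it is
enough to check that $\varphi$ vanishes on these products.

Freeness implies that $E_S$ vanishes on such a product $Y$, provided that one
factor at least comes from $N_{S'}$. Indeed, we can assume that the first and
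last factors come from $N_{S'}$. Then $\varphi(zY)=0$ for all $z\in N_S$, as we
see by splitting $z$ into $E_C(z)$ and a centered element.

\begin{definition}
  Two subtrees $S$, $S'$ are $k$-separated if each edge of $S-S'$ is at distance
  at least $k$ from each edge of $S'-S$.
\end{definition}

Both directions of our first theorem rest on the same computation. Let $x$ be
tree-exchangeable, and let $S$, $S'$ be $k$-separated, with $k<\infty$. Put
$S_t=S$ for $t$ even, and $S_t=S'$ for $t$ odd. Consider a word as in
\eqref{dec}, with $m\geq1$, and assume that either $w_0$, $w_{m+1}$ are empty,
or $m$ is odd and $w_0$, $w_{m+1}$ stay in $S$. For $1\leq t\leq m$ we set:
$$y_t=E_{S_t}(x_{w_t})-E_C(x_{w_t})$$

Let $\rho$ be the partition of Lemma~\ref{cut}, with $R_t=S_t$ for
$1\leq t\leq m$. A ``link'' of a partition $\sigma\leq\rho$ is a pair of steps
which are in the same block of $\sigma$, lie in different factors, and use an
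edge outside $C$. We say that $\sigma$ is linked if each of the factors
$w_1,\ldots,w_m$ contains an end of some link.

\begin{lemma}\label{link}
  In the above situation, we have:
  \begin{enumerate}
  \item $\varphi(x_{w_0}y_1\ldots y_mx_{w_{m+1}})$ is the sum of the numbers
    $\kappa_\sigma(b)$, over the linked partitions $\sigma\leq\rho$ in
    $D_\infty$.
  \item None of these partitions belongs to $D_k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Expanding the product gives an alternating sum over the subsets
  $J\subset\{1,\ldots,m\}$, where $J$ records the factors in which $E_C$ is
  chosen. By Lemma~\ref{cut}, the term indexed by $J$ is the sum of the
  $\kappa_\sigma(b)$, over the $\sigma\leq\rho$ having no link with an end in a
  factor of $J$. Let $I(\sigma)\subset\{1,\ldots,m\}$ be the set of factors
  containing no end of a link. The coefficient of $\kappa_\sigma(b)$ is then
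  $\sum_{J\subset I(\sigma)}(-1)^{|J|}$, which is $1$ if $\sigma$ is linked, and
  $0$ if not.

  (2) A link between factors $t$, $t'$ uses an edge of $(S_t\cap S_{t'})-C$. So
  $t$, $t'$ have the same parity, and the edge is in $S-S'$ in the even case,
  and in $S'-S$ in the odd case. Choose a link with $t<t'$ and $t'-t$ minimal.
  We have $1\leq t+1\leq m$, so a second link joins $t+1$ to some $t''$. By
  parity and minimality, $t''$ lies outside the interval $[t,t']$.

  The two links therefore cross, and their edges are at distance at least $k$.
  Since $\sigma\leq\eps(w)$, Lemma~\ref{fold} (2) shows that the corresponding
  blocks of $\sigma$ are at distance at least $k$ as well.
\end{proof}

\begin{theorem}\label{free}
  Let $1\leq k<\infty$. For a sequence $x$ of self-adjoint elements of a von
  Neumann algebra with a faithful normal state, the following are equivalent:
  \begin{enumerate}
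  \item $x$ is invariant under the quantum groups $H_n^{\diamond k}$.
  \item $x$ is tree-exchangeable, and $N_S$, $N_{S'}$ are free over
    $N_{S\cap S'}$ for any $k$-separated subtrees $S$, $S'$.
  \end{enumerate}
  This holds over any algebra of constants $B_0$.
\end{theorem}

\begin{proof}
  Assume (1). Since $D_k\subset D_\infty$ the sequence is tree-exchangeable, and
  its cumulants vanish outside $D_k$. Lemma~\ref{link}, with $w_0$, $w_{m+1}$
  empty, gives $\varphi(y_1\ldots y_m)=0$. The possible elements $y_t$ span a
  $\sigma$-weakly dense subspace of the centered part of $N_{S_t}$. As the roles
  of $S$, $S'$ can be exchanged, we obtain (2).

  Assume now (2), and suppose that (1) fails. By Proposition~\ref{treeex} there
  are $b$ and $\pi\in D_\infty-D_k$ with $\kappa_\pi(b)\neq0$. We fix $b$, and
  choose such a partition $\pi=\eps(w)$ which is minimal for refinement. It has
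  two crossing blocks, whose edges $e$, $f$ are at distance at least $k$.

  We say that a vertex or an edge is beyond $e$ if $e$ separates it from $f$,
  and beyond $f$ if $f$ separates it from $e$. Let $U$ consist of $e$ and the
  edges beyond $e$, and define $V$ in the same way from $f$. No vertex is beyond
  both edges, so we can assume that the starting point of $w$ is not beyond $f$.
  We translate the picture so that the root is the end of $f$ lying on the side
  of $e$.

  Let $w_0$ be the part of $w$ before the first use of $f$, and let the last
  factor be the part after the last use of $f$. Both avoid $V$. What lies
  between them is a succession of excursions from the root, each of which stays
  in $V$ or avoids $V$. Among the maximal strings of consecutive excursions
  avoiding $V$, call $w_2,w_4,\ldots,w_{m-1}$ those which use $e$. The remaining
  pieces $w_1,w_3,\ldots,w_m$ use $f$ and not $e$, so they avoid $U$. Since $e$
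  and $f$ cross, we have $m\geq3$, and $e$ is used by at least two of the
  factors $w_0,w_2,\ldots,w_{m+1}$.

  Let $R$ be the tree traced by $w$. The subtrees $S=R-V$ and $S'=R-U$ are
  $k$-separated, and each $w_t$ stays in $S_t$. We write $x_w^b$ as a product of
  monomials $x_{w_t}$, and we apply Lemma~\ref{link}, where now $\rho=\pi$. The
  partition $\pi$ is linked, through $f$ for the odd factors and through $e$ for
  the even ones. The other linked partitions are finer than $\pi$ and outside
  $D_k$, so by minimality:
  $$\varphi(x_{w_0}y_1\ldots y_mx_{w_{m+1}})=\kappa_\pi(b)$$

  On the other hand, the freeness assumption gives $E_S(y_1\ldots y_m)=0$. We
  apply Proposition~\ref{tail} (3) to the translate of $S$ which has the
  starting point of $w$ at the root, and we find that the left term vanishes.
  This is a contradiction.
\end{proof}

At $k=1$ any two subtrees are separated, in agreement with the freeness found
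for $H_n^+$ in \cite{bc2}. At $k=\infty$ the freeness condition disappears, by
Proposition~\ref{treeex}, and what survives is the conditional independence
expressed by Proposition~\ref{tail} (1).

\section{Local commutativity}

Theorem~\ref{free} does not say how edges at distance smaller than $k$ interact.
As in the classical and half-liberated cases of \cite{bc2}, this has to be
prescribed by relations. We fix from now on $2\leq k\leq\infty$. The diameter of
a subtree is the number of edges of its longest path.

\begin{definition}
  A sequence $x$ is $k$-commutative if two closed monomials, with coefficients
  in the usual tail algebra, commute whenever their walks stay in a common
  subtree of diameter at most $k$.
\end{definition}

These relations include $x_i^2x_j^2=x_j^2x_i^2$. At $k=\infty$, for a
tree-exchangeable sequence, they amount to the commutation of the closed
monomials with scalar coefficients.

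In the next two lemmas $x$ is $D_k$-invariant over $B_0$, and $A$ is a von
Neumann algebra with $B_0\subset A\subset B$. We denote by $P_S\subset N_S$ the
von Neumann algebra generated by the closed monomials with coefficients in $A$
whose walk stays in $S$. We assume the following:
\begin{enumerate}
\item[(a)] $P_S$ is commutative when $S$ has diameter at most $k$.
\item[(b)] $E_o(P_f)\subset A$ for each edge $f$ at the root.
\end{enumerate}

\begin{lemma}\label{comm}
  Let $f$ be an edge at the root, and let $C$ be a subtree not containing $f$,
  whose edges are at distance smaller than $k$ from $f$. Then $P_f$ commutes
  with $P_C$.
\end{lemma}

\begin{proof}
  We carry an element $y\in P_f$ along the walks in $C$. Let $s_j=\sgn(x_j)$,
  which is a bounded strong limit of odd polynomials in $x_j$. For a vertex $p$
  of $C$, with reduced expression $g_{j_1}\ldots g_{j_r}$, we have $r<k$, and we
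  set:
  $$y_p=s_{j_r}\ldots s_{j_1}\,y\,s_{j_1}\ldots s_{j_r}$$
  Then $y_p\in P_Q$, where $Q=p^{-1}(f\cup[o,p])$ is a path of length
  $r+1\leq k$. By (a), $y_p$ commutes with $A$. If $q=pg_j$ is a child of $p$ in
  $C$, then $Q$ and the edge $\{o,g_j\}$ form a path of length $r+2\leq k$. So
  $y_p$ commutes with $x_j^2$, hence with $|x_j|$. From $y_q=s_jy_ps_j$ we get:
  $$y_px_j=x_jy_q,\qquad y_qx_j=x_jy_p$$
  These relations allow us to move $y=y_o$ from the left to the right of any
  closed monomial whose walk stays in $C$.
\end{proof}

\begin{lemma}\label{gen}
  We have $N_S=P_S$ for any subtree $S$. In particular $B=A$.
\end{lemma}

\begin{proof}
  It is enough to prove that $E_S(P_R)\subset P_S$ for $S\subset R$. We use
  induction on the number of edges of $R$. By composing expectations, we can
  assume that $R=S\cup f$, with a single new edge $f$, attached to a vertex $v$
  of $S$. A closed monomial in $R$ which uses $f$ can be cut at its first and
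  last visits to $v$. Proposition~\ref{tail} (3) then reduces the problem to the
  case $v=o$.

  Let $C\subset S$ be formed by the edges at distance smaller than $k$ from $f$.
  The algebra $P_{C\cup f}$ is generated by $P_f$ and $P_C$, which commute by
  Lemma~\ref{comm}. For $y\in P_f$ and $z\in P_C$, Proposition~\ref{tail} (1)
  and (b) give:
  $$E_C(yz)=E_o(y)z\in P_C$$
  Thus $E_C(P_{C\cup f})\subset P_C$. If $k=\infty$ then $C=S$, and the proof is
  complete.

  Otherwise, we have also $E_C(P_S)\subset P_C$, by induction. The algebra $P_R$
  is generated by $P_S$ and $P_{C\cup f}$, which both contain $P_C$. So it is
  the weakly closed span of $P_C$ and of the alternating products of centered
  elements of these two algebras. Now $S$ and $C\cup f$ are $k$-separated. By
  Theorem~\ref{free}, $E_S$ vanishes on all these products, except those reduced
  to one element of $P_S$.
\end{proof}

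\section{Markov chains}

By a ``reversible step'' we mean a probability measure $\theta$ on
$\Omega\times[0,r]\times\Omega$, with $\Omega$ compact and metrizable and
$r<\infty$, which is invariant under the exchange of the two copies of $\Omega$.
We denote by $\nu$ its first marginal.

A reversible step defines a Markov chain indexed by $T$, with states
$\omega_v\in\Omega$ at the vertices and weights $\xi_e\in[0,r]$ on the edges.
The state $\omega_o$ has law $\nu$. Going away from the root, along each edge
$e$ from $v$ to $v'$ we draw $(\xi_e,\omega_{v'})$ independently, according to
$\theta$ conditioned on the first coordinate being $\omega_v$.

The law of this field is invariant under $K$. It is invariant as well under the
translation by $g_i$, which reverses the edge $f_i=\{o,g_i\}$. Indeed, we can
start by drawing $(\omega_o,\xi_{f_i},\omega_{g_i})$ according to the symmetric
measure $\theta$, and then grow the two sides in the same way. So the law is
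invariant under all the automorphisms of $T$.

For a closed word $w$ with successive edges $e_1,\ldots,e_l$, the following
number depends only on $\pi=\eps(w)$:
$$m_\theta(\pi)=\E(\xi_{e_1}\ldots\xi_{e_l})$$

\begin{definition}
  A sequence has law $\varphi_{k,\theta}$ if its moments are given by
  $$\varphi(x_{i_1}\ldots x_{i_l})=
  \sum_{\substack{\sigma,\pi\in D_k\\ \sigma\leq\pi\leq\ker(i_1\ldots i_l)}}
  \mu_k(\sigma,\pi)\,m_\theta(\sigma)$$
  where $\mu_k$ is the M\"obius function of the poset $D_k$.
\end{definition}

By Proposition~\ref{cum}, this means that the sequence is $D_k$-invariant, and
that its moment on a word of kernel $\pi\in D_k$ is $m_\theta(\pi)$.

\begin{theorem}\label{markov}
  Let $2\leq k\leq\infty$. For a sequence $x$ of self-adjoint elements of a
  tracial von Neumann algebra, the following are equivalent:
  \begin{enumerate}
  \item $x$ is $k$-commutative, and invariant under the quantum groups
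    $H_n^{\diamond k}$.
  \item $x$ has law $\varphi_{k,\theta}$, for some reversible step $\theta$.
  \end{enumerate}
  Moreover, such a sequence exists for every reversible step $\theta$.
\end{theorem}

\begin{proof}
  We start with the existence. The group $\Gamma$ acts on the probability space
  of the field. In the crossed product, with its canonical trace, consider the
  self-adjoint elements
  $$X_i=\xi_{f_i}\,g_i$$
  and take as constants the algebra $B_0=L^\infty(\Omega,\nu)$ of functions of
  $\omega_o$. If $w=i_1\ldots i_l$ has vertices $v_0,\ldots,v_l$ and edges
  $e_1,\ldots,e_l$, then:
  \begin{equation}\label{model}
    X_w^b=b_0(\omega_{v_0})\ldots b_l(\omega_{v_l})\,
    \xi_{e_1}\ldots\xi_{e_l}\,g_{i_1}\ldots g_{i_l}
  \end{equation}
  So $X$ is tree-exchangeable. Proposition~\ref{urn} provides a sequence $x$,
  $D_k$-invariant over $B_0$, which has the same moments as $X$ when
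  $\ker w\in D_k$, hence also when $w$ is closed and $\eps(w)\in D_k$. Its law
  is $\varphi_{k,\theta}$.

  Let us check (a) and (b) for $x$, with $A=B_0$. A closed walk in a subtree of
  diameter at most $k$ has $\eps(w)\in D_k$. So the commutator of two closed
  monomials in such a subtree has the same $2$-norm for $x$ as for $X$, namely
  $0$, and this is (a). Next, let $y$ be a closed monomial along an edge $f$ at
  the root, and $y'$ its copy along another such edge. Let $c\in A$ be the
  conditional expectation given $\omega_o$ of the corresponding variable
  \eqref{model}. By Proposition~\ref{tail} (1):
  $$\|E_o(y)-c\|_2^2=\varphi((y'-c)^*(y-c))$$
  The right term involves a subtree of diameter $2$. It can be computed with
  $X$, and it vanishes by conditional independence. This is (b).

  Lemma~\ref{gen} now gives $B=A$. By Proposition~\ref{tail} (4), applied with
  scalar constants, the usual tail algebra of $x$ is fixed by $K$, so it is
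  contained in $A$. Hence (a) shows that $x$ is $k$-commutative. Since the
  properties in (1) depend only on the law, we have also proved that (2) implies
  (1).

  \medskip

  Assume now (1). We take $B_0=\C$ and $A=B$, so that (a) and (b) hold. The
  algebra $B$ is commutative with separable predual. We choose a weakly dense
  separable unital $C^*$-subalgebra $C(\Omega)$, so that
  $B=L^\infty(\Omega,\nu)$. Let $s=\sgn(x_1)$, and consider the symmetry
  $\tilde s=s+1-s^2$. We have $x_1=\tilde s|x_1|$. Since $B$ commutes with
  $x_1^2$, we have for $b\in B$:
  $$\tilde sb\tilde s=sbs+(1-s^2)b\in P_{f_1}$$
  The algebra $P_{f_1}$ being commutative, there is a probability measure
  $\theta$ on $\Omega\times[0,\|x_1\|]\times\Omega$ such that:
  $$\int b(\omega)\psi(\xi)b'(\omega')\,d\theta
  =\varphi\big(b\,\psi(|x_1|)\,\tilde sb'\tilde s\big)$$
  Conjugation by $\tilde s$ preserves the trace and fixes $|x_1|$, so $\theta$
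  is a reversible step. From $x_1^{2m-1}bx_1=|x_1|^{2m}\tilde sb\tilde s$ and
  from the invariance under $K$ we obtain, for all $i$, $m\geq1$:
  \begin{equation}\label{step}
    E_o(x_i^{2m-1}bx_i)=\E\big(\xi_{f_i}^{2m}\,b(\omega_{g_i})\,\big|\,\omega_o\big)
  \end{equation}

  We claim that for $w$ closed with $\eps(w)\in D_k$, and for coefficients in
  $B$:
  \begin{equation}\label{claim}
    \varphi(x_w^b)=\E\big(b_0(\omega_{v_0})\ldots b_l(\omega_{v_l})\,
    \xi_{e_1}\ldots\xi_{e_l}\big)
  \end{equation}
  This will give (2). We use induction on the length, the case of the empty word
  being clear. Both sides are unchanged by a cyclic rotation, thanks to
  traciality and to reversibility. So we can assume that $w$ begins with an edge
  $f=f_i$ whose far end is a leaf of the traced tree, and that
  $$x_w^b=y_1z_1\ldots y_mz_m$$
  where $y_t=x_ic_tx_i$ with $c_t\in B$, and the $z_t$ are closed monomials
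  avoiding $f$.

  Let $C$ be the set of edges used by at least two of the $z_t$. This is a
  subtree. Its edges cross $f$ in $\eps(w)$, so they are at distance smaller
  than $k$ from $f$. For any $a_1,\ldots,a_m\in N_f$ we have:
  \begin{equation}\label{replace}
    \varphi(a_1z_1\ldots a_mz_m)=\varphi(a_1E_C(z_1)\ldots a_mE_C(z_m))
  \end{equation}
  Indeed, we can replace the $z_t$ one at a time. At each stage, $z_t$ and the
  cyclic product of the other factors belong to the tail algebras of two
  subtrees meeting in $C$, so Proposition~\ref{tail} (1) applies.

  By Lemmas~\ref{comm} and \ref{gen}, the elements $E_C(z_t)$ commute with
  $y_1,\ldots,y_m$. Let $Z\in N_C$ be their product, and let
  $c=E_o(y_1\ldots y_m)$. Using \eqref{replace}, then Proposition~\ref{tail}
  (1), then \eqref{replace} again, we get:
  $$\varphi(x_w^b)=\varphi(y_1\ldots y_mZ)=\varphi(cZ)=\varphi(cz_1\ldots z_m)$$
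  The last monomial is shorter, and its partition is still in $D_k$, so
  \eqref{claim} holds for it. Finally
  $y_1\ldots y_m=x_i^{2m-1}c_1\ldots c_mx_i$, so $c$ is given by \eqref{step}.
  This is exactly the factor produced on the right of \eqref{claim} by
  integrating out $\xi_f$ and $\omega_{g_i}$, and the claim follows.
\end{proof}

\section{Independence}

When $\Omega$ is a point, a reversible step is just a compactly supported
probability measure $\eta$ on $[0,\infty)$, and we have:
$$m_\eta(\pi)=\prod_{V\in\pi}\int\xi^{|V|}\,d\eta(\xi)$$
Each variable is then symmetric, with modulus of law $\eta$, and the joint law
is determined by the individual one.

\begin{definition}
  A sequence with law $\varphi_{k,\eta}$ is called $k$-independent and
  identically distributed.
\end{definition}

With this notion, our results take the traditional form of a statement about
mixtures.

\begin{theorem}
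  For a sequence $x$ of self-adjoint elements generating a tracial von Neumann
  algebra, the following are equivalent:
  \begin{enumerate}
  \item $x$ is $k$-commutative, invariant under the quantum groups
    $H_n^{\diamond k}$, and has central tail algebra.
  \item The law of $x$ is a mixture of laws $\varphi_{k,\eta}$, with the
    measures $\eta$ supported in a common bounded interval.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The law $\varphi_{k,\theta}$ is linear in $m_\theta$. So (2) means that the
  law of $x$ is $\varphi_{k,\theta}$, for a step $\theta$ concentrated on
  $\omega=\omega'$. We go back to the proof of Theorem~\ref{markov}. If $B$ is
  central then $\tilde sb\tilde s=b$, so the step constructed there has this
  property. Conversely, for such a step the constants commute with $X_i$. The
  $2$-norm of the commutator involves a single edge, so they commute with $x_i$,
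  and they contain the tail algebra.
\end{proof}

These notions of independence are all different, and each of them detects its
own quantum group inside the series.

\begin{proposition}
  If $\eta$ is not a Dirac mass, a sequence with law $\varphi_{k,\eta}$ is not
  $D_j$-invariant, for any $j<k$.
\end{proposition}

\begin{proof}
  We have $B=\C$, by the proof of Theorem~\ref{markov}. With $c=\E(\xi^2)$ and
  $a=x_2x_3\ldots x_j$, where $a=1$ if $j=1$, we set:
  $$y=x_1^2-c,\qquad z=a(x_{j+1}^2-c)a^*$$
  Let $C$ and $S'$ be the paths with labels $2,\ldots,j$ and $2,\ldots,j+1$, and
  let $S=C\cup f_1$. Then $S$, $S'$ are $j$-separated, and the elements
  $y\in N_S$, $z\in N_{S'}$ are centered, by Proposition~\ref{tail}. Since
  $S\cup S'$ has diameter $j+1\leq k$, we can compute with independent weights:
  $$\varphi(yzyz)=\mathrm{Var}(\xi^2)^2\,\E(\xi^4)^{j-1}>0$$
  So the freeness condition in Theorem~\ref{free} fails for $j$.
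\end{proof}

The basic limit theorems are easily obtained from the cumulants.

\begin{proposition}
  Let $x$ have law $\varphi_{k,\eta}$, and let $n\to\infty$.
  \begin{enumerate}
  \item For fixed $\eta$, the variable $(x_1+\ldots+x_n)/\sqrt n$ converges in
    moments to a semicircular variable.
  \item For $\eta=(1-t/n)\delta_0+(t/n)\delta_1$, the $l$-th moment of
    $x_1+\ldots+x_n$ converges to $\sum t^{|\pi|}$, the sum being over the
    partitions $\pi\in D_k$ of $l$ points.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The $l$-th moment of $x_1+\ldots+x_n$ is $\sum n^{|\pi|}\kappa_\pi$. All the
  blocks have even size, so in (1) only the pairings contribute to the limit.
  The pairings in $D_k$ are the noncrossing ones, and their cumulant is
  $\E(\xi^2)^{l/2}$. In (2) we have $m_\eta(\sigma)=(t/n)^{|\sigma|}$, and
  M\"obius inversion gives $\kappa_\pi=(t/n)^{|\pi|}+O(n^{-|\pi|-1})$.
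\end{proof}

At $k=\infty$ the sums in (2) count closed walks on trees. They are the moments
of the limiting spectral measure of the Erd\H{o}s--R\'enyi graph of mean degree
$t$, computed in \cite{bgo}. This measure is therefore the symmetric Poisson law
for $\infty$-independence.

\section{The bistochastic case}

We are left with $B_n^{\#*}$. By \cite{web}, its category $D^{\#*}$ consists of
the partitions of an even number of points into singletons and pairs, each pair
joining an odd position to an even one.

Banica and Vergnioux showed in Proposition~2.2 and Theorem~2.5 of \cite{bve}
that pairings of this kind are those of the unitary group, once every second
tensor factor is conjugated. For random variables this conjugation is carried
out by the antidiagonal matrices of \cite{bc2}. Gaussian variables are needed,
so in this section $\varphi$ is a trace, $B_0=\C$, and the $x_i$ are
self-adjoint elements of $\bigcap_{p<\infty}L^p(M,\varphi)$.
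Definition~\ref{inv} and Proposition~\ref{cum} involve only moments, and remain
valid.

\begin{theorem}
  Assume that $x_ix_jx_l=x_lx_jx_i$ for all $i$, $j$, $l$. Then $x$ is invariant
  under the quantum groups $B_n^{\#*}$ if and only if it has the same joint
  moments as the random matrices
  $$X_i=\begin{pmatrix}0&\alpha+\beta\zeta_i\\
    \alpha+\beta\bar\zeta_i&0\end{pmatrix}$$
  with respect to the expected normalized trace. Here the $\zeta_i$ are
  independent standard complex Gaussian variables, and $(\alpha,\beta)$ is a
  pair of nonnegative variables with moments of all orders, independent of the
  $\zeta_i$.
\end{theorem}

\begin{proof}
  The odd moments of $X$ vanish. With $z_i=\alpha+\beta\zeta_i$, the even ones
  are the real parts of the numbers
  $\E(z_{i_1}\bar z_{i_2}\ldots\bar z_{i_l})$. By the Wick formula they have the
  form in Proposition~\ref{cum}, with $\kappa_\pi=\E(\beta^{2p}\alpha^{2q})$
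  when $\pi\in D^{\#*}$ has $p$ pairs and $2q$ singletons. So $X$ is invariant.
  Its moment on a word of kernel $\pi$ is
  $\E((\alpha^2+\beta^2)^p\alpha^{2q})$.

  Conversely, let $x$ be invariant, and consider the averages:
  $$a_n=\frac1n\sum_{i\leq n}x_i,\qquad d_n=\frac1n\sum_{i\leq n}x_i^2$$
  By exchangeability they are bounded in every $L^p$ and Cauchy in $L^2$, so
  they converge in every $L^p$, $p<\infty$, to elements $a$, $d$. The relations
  show that $x_i^2$ commutes with $x_j$, so $a$ and $d$ commute. Also
  $d-a^2\geq0$, as the limit of the averages of the $(x_i-a_n)^2$. In the
  algebra of operators affiliated with $M$ the resolvents of $a$, $d$ commute as
  well. So we can give to $(\alpha,\beta)$ the joint law of $|a|$ and
  $(d-a^2)^{1/2}$.

  Let $w$ have kernel $\pi\in D^{\#*}$, with $p$ pairs and $2q$ singletons. The
  relations allow us to permute the letters at odd positions, and those at even
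  positions. This turns $x_w$ into a product of $p$ squares followed by $2q$
  variables, all with distinct indices. Averaging over these indices, we get:
  $$\varphi(x_w)=\lim_{n\to\infty}\varphi(d_n^pa_n^{2q})
  =\E((\alpha^2+\beta^2)^p\alpha^{2q})$$
  By Proposition~\ref{cum}, all the moments of $x$ and $X$ agree.
\end{proof}

This exhausts the orthogonal easy quantum groups. We have not considered the
unitary ones. The arguments in Sections~3 and 4 use little more than the tree
and its automorphism group, and it is natural to ask how much of the unitary
hyperoctahedral case can be reached by working on the oriented Cayley tree of a
free group.

\end{document}
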